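\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lF}[1]{\underline{\operatorname{F}}_{#1}}
\newcommand{\uF}[1]{\overline{\operatorname{F}}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Fitting height of finite groups with a fixed-point-free\\ automorphism satisfying an arbitrary identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

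\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ have a fixed-point-free automorphism with a non-zero ordered identity $f(x)\in\Z[x]$. Moens conjectured that the Fitting height $h(G)$ is bounded in terms of $f(x)$, and that it is at most the number of irreducible factors of $f(x)$ once finitely many primes are excluded. We prove both statements in a stronger form. If $f(x)$ has degree $d\geq 1$ and content $c$, then $h(G)\leq 2+24\log_2 d+2\Omega(c)$, where both terms have the right order of growth. Outside an explicit finite set of primes, we determine for every $f(x)$ the largest Fitting height allowed by the (not necessarily ordered) identity $f(x)$. Along the way we prove $h(G)\leq 12\,\Omega(n)$ for every fixed-point-free automorphism of order $n$, coprime or not.
\end{abstract}

\section{Introduction}

\paragraph{Classic results.} Suppose that an automorphism $\alpha$ of order $n$ of a finite group $G$ fixes no element other than $1$. Then $G$ is solvable \cite{Rowley}, and its Fitting height $h(G)$ is expected to be at most $\Omega(n)$, the number of prime factors of $n$ counted with multiplicity. Thompson \cite{Thompson} proved this for prime $n$, and Berger \cite{Berger} proved it whenever $\gcd(|G|,n)=1$.

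Less is known without coprimeness. Dade \cite{Dade}, working in the wider setting of Carter subgroups, obtained a bound that is exponential in $\Omega(n)$ and conjectured a linear one. The best general bound so far is Jabara's $7\,\Omega(n)^2$ \cite{Jabara}. Ercan and G\"ulo\u{g}lu obtained $2\,\Omega(n)$ for groups of odd order \cite{EG}, and also under conditions on the common prime divisors of $|G|$ and $n$ \cite{GE}.

\paragraph{Identities and a conjecture of Moens.} Moens \cite{Moens} proposed to replace the equation $\alpha^n=1$ with an arbitrary polynomial $f(x)=a_0+a_1x+\cdots+a_dx^d\in\Z[x]$. One calls $f(x)$ an \emph{ordered identity} of $\alpha$ if
\[ g^{a_0}\cdot\alpha(g)^{a_1}\cdots\alpha^d(g)^{a_d}=1\qquad\text{for all } g\in G. \]
It is an \emph{identity} of $\alpha$ if some word $\alpha^{i_1}(g)^{e_1}\cdots\alpha^{i_l}(g)^{e_l}$ with $\sum_j e_jx^{i_j}=f(x)$ equals $1$ for all $g\in G$. It is an \emph{elementary abelian identity} \cite{KM} if $f(\alpha)$ annihilates all characteristic elementary abelian sections of $G$. Each of these conditions implies the next.

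\begin{conjecture}[Moens \cite{Moens}]\label{conj}
To each non-zero $f(x)\in\Z[x]$ one can attach integers $m$ and $k>0$ so that every finite group $G$ having a fixed-point-free automorphism with ordered identity $f(x)$ satisfies:
\begin{enumerate}[\rm (a)]
\item $h(G)\leq m$;
\item if $\gcd(|G|,k)=1$, then $h(G)$ does not exceed the number of irreducible factors of $f(x)$.
\end{enumerate}
\end{conjecture}

Part (b) is known for irreducible polynomials \cite{BM}, and the main theorem of \cite{Moens} gives it for Higman-solvable polynomials. The closest earlier work on general polynomials is by Khukhro and Moens \cite{KM}. They proved (b) with the weaker bound $2+\irr(f)^2$, where $\irr(f)$ is the number of \emph{distinct} irreducible factors of positive degree. They also proved (a), with $m=2+112\deg(f)^2$, when $f(x)$ is primitive, that is, when its content $\gcd(a_0,\dots,a_d)$ is $1$. For primitive $f(x)$ and coprime $\alpha$, this was lowered to $2+8\deg(f)$ in \cite{MoensCoprime}.

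\paragraph{Main results.} We prove the whole conjecture. Part (b) is governed by the following invariant.

\begin{definition}\label{def-depth}
Let $\Lambda$ be the set of complex roots of $f(x)\neq0$ other than $0$ and $1$. The \emph{depth} $\dep(f)$ is the largest $h\geq0$ for which there are $\theta_1,\dots,\theta_h$ such that
\[ \theta_i\cdot\langle\theta_1,\dots,\theta_{i-1}\rangle\subseteq\Lambda\qquad(1\leq i\leq h). \]
\end{definition}

Thus $\dep(f)\leq1$ precisely when $\Lambda$ is arithmetically-free in the sense of \cite{Moens}. The positive integer $k(f)$ below is given explicitly in Definition \ref{def-k}.

\begin{theorem}\label{thm-b}
Let $f(x)\in\Z[x]$ be non-zero.
\begin{enumerate}[\rm (a)]
\item If a finite group $G$ with $\gcd(|G|,k(f))=1$ has a fixed-point-free automorphism with elementary abelian identity $f(x)$, then
\[ h(G)\leq\dep(f)\leq\min\{\irr(f),\ \log_2(1+\deg f)\}. \]
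\item Given any $\dep(f)$ distinct primes not dividing $k(f)$, there is a group of Fitting height $\dep(f)$, involving only these primes, that has a fixed-point-free automorphism with identity $f(x)$.
\end{enumerate}
\end{theorem}

For identities, the bound $\dep(f)$ is therefore exact for every polynomial, and it cannot be lowered by excluding finitely many further primes. The next theorem excludes no primes.

\begin{theorem}\label{thm-a}
Let $\alpha$ be a fixed-point-free automorphism of a finite group $G$. Let $f(x)\in\Z[x]$ be non-zero with content $c$, and put $d=\max\{1,\deg f\}$.
\begin{enumerate}[\rm (a)]
\item If $c=1$ and $f(x)$ is an elementary abelian identity of $\alpha$, then $h(G)\leq2+24\log_2d$.
\item If $f(x)$ is an ordered identity of $\alpha$, then $h(G)\leq2+24\log_2d+2\,\Omega(c)$.
\end{enumerate}
\end{theorem}

Neither $\log_2d$ nor $\Omega(c)$ can be replaced with a term of smaller order of growth (Examples \ref{ex-cyclo} and \ref{ex-content}). If the word ``ordered'' is dropped from (b), then no bound exists at all (Example \ref{ex-unordered}). The logarithmic estimate comes from a strengthening of the following result, which is the linear bound conjectured by Dade in the case of a fixed-point-free automorphism.

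\begin{theorem}\label{thm-linear}
If a finite group $G$ has a fixed-point-free automorphism of order $n$, then $h(G)\leq12\,\Omega(n)$.
\end{theorem}

We do not claim that the numerical constants or the integer $k(f)$ are optimal. In particular, the bound $h(G)\leq\Omega(n)$ remains open.

The strategy is to study the cycles of $\alpha$ in the transitive actions of $G\rtimes\langle\alpha\rangle$. We show that the length of a suitable cycle gains a prime factor at least once in every twelve Fitting layers. An identity of degree $d$ keeps the relevant cycles of length at most $d^2$. When all primes are large, every layer counts and contributes a coset of roots of $f(x)$. The use of regular orbits for such problems goes back to Berger \cite{Berger} and Turull \cite{Turull}.

\paragraph{Overview.} Section \ref{sec-prelim} recalls known results, and Section \ref{sec-inv} treats the invariants of $f(x)$. Section \ref{sec-linear} contains three lemmas on linear groups, which we apply to chief factors in Section \ref{sec-red}. The theorems are proved in Section \ref{sec-proofs}, and the examples follow in Section \ref{sec-ex}.

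\section{Preliminaries}\label{sec-prelim}

Groups act on the left, and $Y_\omega$ is the stabilizer of $\omega$ in $Y$. The lower and upper Fitting series are $G=\lF{0}(G)\geq\lF{1}(G)\geq\cdots$ and $1=\uF{0}(G)\leq\uF{1}(G)\leq\cdots$. We use the following fact from linear algebra.
\begin{enumerate}
\item[(L)] Suppose that $U\oplus\beta U\oplus\cdots\oplus\beta^{s-1}U$ is a direct sum, that $\beta^sU=U$, and that $p(x)$ is the minimal polynomial of $\beta^s$ on $U$. Then every polynomial in $\beta$ that annihilates $U$ is divisible by $p(x^s)$.
\end{enumerate}

\begin{theorem}[{\cite{Rowley}; \cite[\S10.1]{Gorenstein}}]
Let $\alpha$ be a fixed-point-free automorphism of a finite group $G$. Then $G$ is solvable, every element of $G$ has the form $y^{-1}\alpha(y)$, and $\alpha$ is fixed-point-free on every $\alpha$-invariant section.
\end{theorem}

\begin{theorem}[Hawkes \cite{Hawkes}]\label{thm-hawkes}
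A finite solvable completely reducible linear group of degree $n$ over a perfect field has Fitting height at most $3+2\log_3(n/2)$. In particular, the height is at most $10$ if $n<160$.
\end{theorem}

\begin{lemma}[cf.\ \cite{FLP}]\label{lem-exp}
A finite solvable group $H$ of exponent dividing $c$ has $h(H)\leq2\,\Omega(c)$.
\end{lemma}

\begin{proof}
If $H\neq1$, then $\uF{1}(H)=\bigcap_{p\mid|H|}O_{p',p}(H)$, so one of the groups $H/O_{p',p}(H)$ has height $h(H)-1$. By induction, $h(H)$ is at most the sum of the $p$-lengths of $H$. If a Sylow $p$-subgroup has exponent $p^e$, then the $p$-length is at most $2e$, by \cite{HH} for odd $p$ and by \cite{Gross2} for $p=2$.
\end{proof}

The next lemma is essentially known; compare \cite{Hor} and \cite{GPS}.

\begin{lemma}\label{lem-affine}
A cyclic group $B$ of affine permutations of a finite abelian group $\Delta$ has a regular orbit.
\end{lemma}

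\begin{proof}
The action is the product of affine actions on the Sylow subgroups, so we may assume that $\Delta$ is an $r$-group. Let $B'$ be the Hall $r'$-subgroup of $B$. If $B$ has an element $b$ of order $r$ with a fixed point, put $D=B'\times\langle b\rangle$; otherwise put $D=B'$. It suffices to find $\omega$ with $D_\omega=1$. Averaging over $B'$ gives a fixed point of $D$, which we take as the origin. Then $\Delta$ is a direct sum of non-zero $D$-submodules, on each of which every element of $B'$ acts either trivially or without non-zero fixed points. Choose $\omega$ with all components non-zero and, if $D\neq B'$, with one component moved by $b$.
\end{proof}

Let $U$ be a finite-dimensional space over an algebraically closed field. We call a finite solvable group $X\leq\operatorname{GL}(U)$ \emph{weakly primitive} if it is irreducible and all its abelian normal subgroups consist of scalars. Primitive solvable groups have this property, by Clifford's theorem. For such a group we always write
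\[ Z=Z(X),\qquad F=\uF{1}(X),\qquad T=F/Z. \]

\begin{theorem}[{\cite[Corollary 1.10]{MW}}]\label{thm-prim}
Let $X$ be weakly primitive. Then $T$ is abelian, its Sylow subgroups $T_r$ are completely reducible $\F_rX$-modules, and $C_X(T)=F$. Commutation induces a non-degenerate $X$-invariant alternating pairing $\langle\cdot,\cdot\rangle:T\times T\to Z$.
\end{theorem}

Non-degeneracy has two standard consequences.
\begin{enumerate}
\item[(P1)] Each $y\in F\setminus Z$ is conjugate to $\zeta y$ for a scalar $\zeta$ whose order is a prime $r$ dividing $|T|$. Hence $y$ has at least $r$ eigenvalues, and $\rk(y-1)\geq\frac12\dim U$.
\item[(P2)] A transversal of $Z$ in $F$ acts on every non-zero $F$-submodule $U_1$ by linearly independent operators, since conjugation by $F$ multiplies them by distinct characters. Hence $|T|\leq(\dim U)^2$. If $U_1$ is irreducible, these operators form a basis of $\End(U_1)$.
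\end{enumerate}

\section{The invariants of $f(x)$ and their properties}\label{sec-inv}

Fix a non-zero $f(x)\in\Z[x]$, and put $d=\max\{1,\deg f\}$.

\begin{proposition}\label{prop-depth}
We have $\dep(f)\leq\irr(f)$ and $2^{\dep(f)}\leq1+\deg f$.
\end{proposition}

\begin{proof}
Take $\theta_1,\dots,\theta_h$ as in Definition \ref{def-depth}, and put $\Theta_i=\langle\theta_1,\dots,\theta_i\rangle$. These groups increase strictly because $1\notin\Lambda$, and they are finite for $i<h$. The cosets $\theta_i\Theta_{i-1}$ are disjoint and have at least $2^{i-1}$ elements each, which gives the second claim. A generator of a quotient of a finite cyclic group lifts to a generator of the group. So we may change $\theta_i$ within its coset to make it generate $\Theta_i$ whenever $\Theta_i$ is finite. The $\theta_i$ then have distinct orders, and hence distinct minimal polynomials.
\end{proof}

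\begin{definition}[$k(f)$]\label{def-k}
Let $\zeta$ run over the complex roots of unity of order at most $d$, and put $f^\sharp(x)=x\prod_\zeta(x-\zeta)f(\zeta x)\in\Z[x]$. Let $D\neq0$ be the discriminant of the square-free part of $f^\sharp(x)$, and let $a$ be the leading coefficient of $f(x)$. We define $k(f)=|aD|\cdot(d^2)!$.
\end{definition}

\begin{lemma}\label{lem-reduce}
Let $\Sigma$ be the root set of $f^\sharp(x)$, and let $q\nmid k(f)$ be a prime. There is a ring homomorphism $\Z[1/a,\Sigma]\to\overline{\F}_q$, $\theta\mapsto\bar\theta$, that is injective on $\Sigma$. It maps the roots of $f(x)$ onto the roots of $f(x)$ modulo $q$. If $\theta\in\Sigma$ and one of $\theta,\bar\theta$ has multiplicative order $n\leq d$, then so does the other.
\end{lemma}

\begin{proof}
The homomorphism exists because $\Sigma$ is integral over $\Z[1/a]$. It is injective on $\Sigma$ because $q\nmid D$. The other claims follow by reducing the factorizations of $f(x)$ and $x^n-1$ into linear factors.
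\end{proof}

\section{Cyclic subgroups of solvable linear groups}\label{sec-linear}

The centralizer count in the next proof is due to Hall and Higman \cite{HH}; see also \cite[\S3]{KM}.

\begin{lemma}\label{lem-minpol}
Let $X\leq\operatorname{GL}(U)$ be weakly primitive. Let $\beta\in X$ have order $m$ modulo $F$, and let its minimal polynomial have degree $\delta$.
\begin{enumerate}[\rm (a)]
\item We have $m\leq\delta^2$.
\item If $\beta^m$ is a scalar $\lambda$ and $|[T,\beta^j]|>\delta^2$ for $0<j<m$, then the minimal polynomial is $x^m-\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem-affine}, some $yZ\in T$ has a $\langle\beta\rangle$-orbit of length $m$. The operators $\beta^jy\beta^{-j}$ with $0\leq j<m$ are independent by (P2). They lie in the span of the $\beta^iy\beta^l$ with $0\leq i,l<\delta$.

(b) Let $U_1$ be an irreducible $F$-submodule. By (P2), the span of $F$ in $\End(U)$ is isomorphic to $\End(U_1)$. Hence $U\cong U_1\otimes U_2$ and $\beta=\beta_1\otimes\beta_2$. Using an eigenvector of $\beta_2$, we may choose $U_1$ to be $\beta$-invariant. Let $\gamma$ be the dimension of the centralizer of $\beta$ in $\End(U_1)$. By the Jordan form, $\gamma$ is the sum of the squares of at most $\delta$ numbers that add up to $\dim U_1$. So $\gamma\geq|T|/\delta$. On the other hand, $\beta$ permutes the lines spanned by the basis in (P2), so $\gamma$ is at most the number of orbits of $\langle\beta\rangle$ on $T$. If $\delta<m$, we obtain
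\[ \frac1\delta\leq\frac1m\sum_{j=0}^{m-1}\frac1{|[T,\beta^j]|}<\frac1m\Bigl(1+\frac{m-1}{\delta^2}\Bigr). \]
This says that $(\delta-1)(m-\delta-1)<0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-ratio}
Let $X\leq\operatorname{GL}(U)$ be weakly primitive, let $P$ be the Sylow $r$-subgroup of $F$, and let $0\neq u\in U$. For $a\in X$, let $\rho(a)$ be the proportion of vectors in the orbit $Pu$ that are fixed by $a$, and put $R=|[T_r,a]|$.
\begin{enumerate}[\rm (a)]
\item Let $a$ be a $p$-element with $p\neq r$. Then $\rho(a)\leq R^{-1/2}$. If $\rho(a)<1$, then $\rho(a)\leq1/(p+1)$.
\item For every $a$ we have $\rho(a)^2\leq1/r+1/R$. If $\rho(a)<1$, then $\rho(a)^2\leq3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\rho(a)>0$, and then that $au=u$. The group $Q=P_u$ meets $Z$ trivially, so its image $\bar Q$ in $T_r$ is totally isotropic. For $x\in P$, the vector $xu$ is fixed by $a$ if and only if $x^{-1}axa^{-1}\in Q$. This requires $(a-1)\bar x\in\bar Q$, so
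\begin{equation}\label{eq-rho}
\rho(a)\leq|[T_r,a]\cap\bar Q|/R.
\end{equation}

(a) By coprime action, $[T_r,a]$ is non-degenerate. Its totally isotropic subspaces have at most $R^{1/2}$ elements, so the first claim follows from \eqref{eq-rho}. Again by coprime action, $C_P(a)$ is transitive on the fixed vectors in $Pu$. Hence $\rho(a)=r^{-j}$ for some $j\geq0$. The number of moved vectors is divisible by $p$, so $p\mid r^j-1$. This gives the second claim.

(b) If $[T_r,a]\not\leq\bar Q$, then $\rho(a)\leq1/r$ by \eqref{eq-rho}, and we are done. Otherwise $axa^{-1}=\varphi(x)\,xq_x$ with $q_x\in Q$ and a scalar $\varphi(x)$. Then $a$ multiplies $xu$ by $\varphi(x)$. Applying $a$ to $xyu$ gives
\[ \varphi(xy)=\varphi(x)\,\varphi(y)\,\langle(a-1)\bar x,\bar y\rangle\qquad(x,y\in P). \]
If $(a-1)\bar x\neq0$, the last factor is a character of order $r$ in $y$, so $\varphi(xy)=\varphi(y)$ holds for a proportion at most $1/r$ of the elements $y$. Now choose $x$ and $y$ uniformly and independently. Then $xy$ and $y$ are also independent, and
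\[ \rho(a)^2\leq\operatorname{Prob}\bigl(\varphi(xy)=\varphi(y)\bigr)\leq\frac1R+\Bigl(1-\frac1R\Bigr)\frac1r. \]
The right side is at most $3/4$ if $R>1$. If $R=1$, then $\varphi$ is a homomorphism, so $\rho(a)<1$ forces $\rho(a)\leq1/2$.
\end{proof}

Both lemmas are most useful for elements that move a large part of $T$. We can arrange this at the cost of ten Fitting layers.

\begin{lemma}\label{lem-support}
Let $W$ be an irreducible module for a finite solvable group $X$ over an algebraically closed field. There is a subgroup $X_W\leq X$ with the following properties.
\begin{enumerate}[\rm (a)]
\item The core of $X_W$ in $X$ induces on $W$ a group of Fitting height at most $10$.
\item If $B\leq X$ is cyclic and $m=|B:B\cap X_W|$, then every $a\in B\setminus X_W$ satisfies $2^{\rk(a-1)}\geq(40m)^2$ on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim W<160$, take $X_W=X$ and use Theorem \ref{thm-hawkes}. Otherwise write $W=\operatorname{Ind}_Y^XW_1$, with $w=\dim W_1$ minimal subject to $w\geq160$. We construct a normal subgroup $X_W$ of $Y$ that induces on $W_1$ a group of height at most $10$, and such that each $a\in Y\setminus X_W$ has order at most $w^2$ modulo $X_W$ and satisfies $\rk(a-1)\geq w/4$ on $W_1$.

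Suppose first that $Y$ induces a primitive group $\bar Y$ on $W_1$. Let $X_W$ be the preimage of $\uF{1}(\bar Y)$. The bound on the order follows from Lemma \ref{lem-minpol}(a). By Theorem \ref{thm-prim}, some commutator $[a,y]$ with $y\in\uF{1}(\bar Y)$ is not a scalar. By (P1), we have $w/2\leq\rk([a,y]-1)\leq2\rk(a-1)$.

Suppose next that $W_1$ is imprimitive. Choose a system of $t\geq2$ blocks that $Y$ permutes primitively, and let $X_W$ be the kernel of this permutation action. The blocks have dimension less than $160$, so Theorem \ref{thm-hawkes} bounds the height. The solvable primitive permutation group $Y/X_W$ is affine. So $a$ has order at most $t\leq w$ in this group, by Lemma \ref{lem-affine}, and it moves at least half of the blocks. Its fixed space in the sum of the moved blocks has at most half the dimension of that sum. Hence $\rk(a-1)\geq w/4$.

The core of $X_W$ stabilizes each translate of $W_1$ and induces on it a group of height at most $10$. This proves (a). For (b), put $s=|B:B\cap Y|$ and $N=sw\geq160$. Then $m\leq sw^2\leq N^2$. Consider the $s$ translates of $W_1$ under $B$. An element $a\in B\setminus X_W$ either moves all of them, or acts on each as it does on $W_1$. In both cases $\rk(a-1)\geq N/4$. Finally, $2^{N/8}\geq40N^2$ for all $N\geq160$.
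\end{proof}

\section{A reduction from one chief factor to the next}\label{sec-red}

In this section $\alpha$ is a fixed-point-free automorphism of a finite group $G$, and $\Gamma=G\rtimes\langle\alpha\rangle$. A \emph{chief factor} is a chief factor $M/N$ of $\Gamma$ with $M\leq G$. A subgroup $S$ \emph{covers} it if $(S\cap M)N=M$. By the Jordan--H\"older theorem, an elementary abelian identity annihilates every chief factor. If $W$ is an irreducible $\F_q\Gamma$-module, then $W\otimes\overline{\F}_q$ is a direct sum of Galois conjugate irreducible modules. We call them the \emph{constituents} of $W$; they have the same kernel as $W$.

\subsection{Cycle lengths}

\begin{definition}
For a subgroup $S\leq\Gamma$ and a $\Gamma$-module $V$, put
\[ \ell(S)=h\bigl(G/(G\cap\core_\Gamma S)\bigr),\qquad\ell(V)=h\bigl(G/C_G(V)\bigr). \]
The \emph{cycle lengths} of $S$ are the lengths of the cycles of $\alpha$ on $\Gamma/S$. Equivalently, they are the indices $|A:A\cap S|$, where $A$ runs over the conjugates of $\langle\alpha\rangle$. Let $\nu(S)$ be the largest value of $\Omega$ on these numbers. We say that $S$ \emph{dominates} $S'$ if every cycle length of $S'$ divides a cycle length of $S$.
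\end{definition}

Domination is transitive and implies $\nu(S)\geq\nu(S')$. Every subgroup dominates its conjugates and its overgroups.

\begin{lemma}\label{lem-dom}
Let $Y\leq\Gamma$ act on a set, and let $N\trianglelefteq Y$ induce an abelian group on an orbit $N\omega$. Then $Y_\omega$ dominates the pointwise stabilizer $Y_0$ of $N\omega$ in $Y$.
\end{lemma}

\begin{proof}
Let $A$ be conjugate to $\langle\alpha\rangle$. The setwise stabilizer of $N\omega$ in $A\cap Y$ acts on $N\omega$ by affine maps. By Lemma \ref{lem-affine}, we have $A\cap Y_{x\omega}=A\cap Y_0$ for some $x\in N$.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $S\leq\Gamma$.
\begin{enumerate}[\rm (a)]
\item If $\ell(S)\geq1$, then $S$ fails to cover some chief factor $W$ with $\ell(W)\geq\ell(S)-1$.
\item If $S$ does not cover the chief factor $W$, then $S$ dominates $\Gamma_v$ for some non-zero $v$ in the dual module $W^*$.
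\end{enumerate}
\end{lemma}

\begin{proof}
(a) We factor out $G\cap\core_\Gamma S$ and put $h=h(G)=\ell(S)$. If $h=1$, any minimal normal subgroup of $\Gamma$ in $G$ will do. So let $h\geq2$, and put $D=\lF{h-2}(G)$ and $E=\lF{h-1}(G)$. Let $P\neq1$ be a Sylow $r$-subgroup of the nilpotent group $E$, and let $H$ be a Hall $r'$-subgroup of $D$.

Modulo $\Phi(P)O_{r'}(E)$, the group $P$ is abelian and is the nilpotent residual of $D$. In this quotient, $[P,H]=[P,PH]$ is normal in $D$ and $D/[P,H]$ is nilpotent, so $[P,H]=P$. By coprime action, $H$ therefore centralizes no chief factor $W$ between $\Phi(P)$ and $P$. All these factors have $\ell(W)\geq h-1$. If $S$ covered them all, then $P=(S\cap P)\Phi(P)$, and so $P\leq\core_\Gamma S$. This is a contradiction.

(b) Write $W=M/N$, and let $Y=SM$ act on $Y/SN$. Here $M$ induces a transitive abelian group. By Lemma \ref{lem-dom}, $SN$ dominates the kernel $Y_0$ of this action, and hence so does $S$. We have $[M,Y_0]\leq M\cap SN=(S\cap M)N<M$. So $Y_0$ fixes a non-zero vector of $W^*$.
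\end{proof}

A \emph{block} of an irreducible $\overline{\F}_qY$-module $V$ will from now on mean a pair $(S,U)$ with $U\subseteq V$ and $V=\operatorname{Ind}_S^YU$, such that $X=S/C_S(U)$ is weakly primitive on $U$. A normal subgroup of $Y$ that lies in $S$ induces groups of the same Fitting height on $U$ and on $V$.

\begin{lemma}\label{lem-block}
Let $Y\leq\Gamma$, let $V$ be an irreducible $\overline{\F}_qY$-module, and let $0\neq v\in V$. Then $V$ has a block $(S,U)$ such that $Y_v$ dominates $S_u$ for some non-zero $u\in U$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $(Y,V)$ is not a block, then some $N\trianglelefteq Y$ induces a non-scalar abelian group. Decompose $V=\bigoplus V_\chi$ into weight spaces for $N$, and choose a non-zero component $v_\chi$ of $v$. It lies in the span of $Nv$. So $Y_v$ dominates $Y_{v_\chi}$, by Lemma \ref{lem-dom}. Since $Y_{v_\chi}\leq Y_\chi$ and $V=\operatorname{Ind}_{Y_\chi}^YV_\chi$, induction applies to $Y_\chi$, $V_\chi$ and $v_\chi$.
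\end{proof}

\subsection{Arbitrary primes}

\begin{proposition}\label{prop-step}
Let $V$ be an irreducible $\overline{\F}_q\Gamma$-module with $C_V(\alpha)=0$, and let $0\neq v\in V$. Then some subgroup $S'\leq\Gamma$ satisfies $\nu(S')<\nu(\Gamma_v)$ and $\ell(S')\geq\ell(V)-11$.
\end{proposition}

Choose $(S,U)$ and $u$ by Lemma \ref{lem-block}, and put $X=S/C_S(U)$. It suffices to obtain $\nu(S')<\nu(S_u)$ together with the bound on $\ell(S')$. For every conjugate $A$ of $\langle\alpha\rangle$ we have
\begin{equation}\label{eq-fpf}
C_U(A\cap S)=0,
\end{equation}
since the $A$-orbit of a non-zero vector of $C_U(A\cap S)$ would sum to a non-zero vector fixed by $A$.

If $T=1$, then $\dim U=1$ and we take $S'=S$. Indeed, $\ell(S)\geq\ell(V)-1$, and \eqref{eq-fpf} gives $A\cap S_u<A\cap S$ for every $A$. So assume that $T\neq1$. For each prime $r$ and each irreducible summand $W$ of $T_r\otimes\overline{\F}_r$, let $S_W\leq S$ be the preimage of the group $X_W$ of Lemma \ref{lem-support}.

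\begin{claim}
Some $W$ satisfies $\ell(S_W)\geq\ell(V)-11$.
\end{claim}

\begin{proof}
Put $K=\bigcap_W\core_\Gamma S_W$. On each $W$, this group induces a group of height at most $10$. By Theorem \ref{thm-prim}, it induces a group of height at most $11$ on $U$, and hence on $V$. So $\max_W\ell(S_W)=h(G/(G\cap K))\geq\ell(V)-11$.
\end{proof}

Fix such a $W$, of characteristic $r$, and put $S'=S_W$. Choose $A$ with $\Omega(|A:A\cap S'|)=\nu(S')$. Put $B=A\cap S$, $B_0=A\cap S'$ and $m=|B:B_0|$. Lemma \ref{lem-support}(b) gives
\begin{equation}\label{eq-large}
|[T_r,a]|\geq(40m)^2\qquad\text{for all }a\in B\setminus B_0.
\end{equation}

\begin{claim}
The group $B_0$ acts non-trivially on $U$.
\end{claim}

\begin{proof}
Otherwise a generator $\beta$ of $B$ satisfies $\beta^m=1$ on $U$. By \eqref{eq-large} and Lemma \ref{lem-minpol}(b), its minimal polynomial is $x^m-1$. This contradicts \eqref{eq-fpf}.
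\end{proof}

\begin{claim}\label{claim-vector}
Some $u'\in Su$ satisfies $B_{u'}<B_0$.
\end{claim}

\begin{proof}
Choose $b_0\in B_0$ of prime power order acting non-trivially on $U$. Since $Su$ spans $U$, we may assume that $b_0u\neq u$. For each prime $p\mid m$, let $b_p$ generate the smallest $p$-subgroup of $B$ that is not contained in $B_0$. A subgroup of $B$ that contains neither $b_0$ nor any $b_p$ is a proper subgroup of $B_0$. So we need a vector that is moved by all these elements, and we look for it in the orbit $Pu$ of Lemma \ref{lem-ratio}.

By \eqref{eq-large} and Lemma \ref{lem-ratio}(a), the numbers $\rho(b_p)$ with $p\neq r$ sum to at most $1/40$. It remains to consider $b_0$, for which $\rho(b_0)<1$, and $b_r$ if $r\mid m$.

Suppose that $b_0$ is an $r$-element. If $b_r$ exists, then $b_0\in\langle b_r\rangle$, so every vector fixed by $b_r$ is fixed by $b_0$. The proportion of unsuitable vectors is thus at most $\sqrt{3/4}+1/40<1$.

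Suppose that $b_0$ is an $r'$-element. By both parts of Lemma \ref{lem-ratio}, the proportion is at most
\[ \tfrac14+\sqrt{\tfrac12+\tfrac1{1600}}+\tfrac1{40}<0.99\quad\text{if }r=2,\qquad \tfrac13+\sqrt{\tfrac13+\tfrac1{1600}}+\tfrac1{40}<0.94\quad\text{if }r\geq3.\qedhere \]
\end{proof}

By Claim \ref{claim-vector}, the cycle length $|A:A\cap S_{u'}|$ of $S_u$ is a proper multiple of $|A:B_0|$. So $\nu(S_u)>\nu(S')$, and Proposition \ref{prop-step} is proved.

\begin{theorem}\label{thm-cycles}
Every subgroup $S\leq\Gamma$ satisfies $\ell(S)\leq12\,\nu(S)$.
\end{theorem}

\begin{proof}
We use induction on $\nu(S)$, and we may assume that $\ell(S)\geq1$. Take $W$ and $v\in W^*$ as in Lemma \ref{lem-cover}. Let $v_1\neq0$ be the projection of $v$ to some constituent $V$ of $W^*$. Then $S$ dominates $\Gamma_{v_1}$, we have $C_V(\alpha)=0$, and $\ell(V)\geq\ell(S)-1$. Proposition \ref{prop-step} gives $S'$ with $\nu(S')<\nu(S)$ and $\ell(S)\leq\ell(S')+12$. The claim follows by induction.
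\end{proof}

\begin{proposition}\label{prop-degree}
Let $V=\bigoplus V_i$ be an irreducible $\overline{\F}_q\Gamma$-module, where the non-zero subspaces $V_i$ are permuted by $\Gamma$ (there may be only one). Suppose that each $V_i$ is annihilated by a non-zero polynomial in $\alpha$ of degree at most $d$. Then $\ell(V)\leq1+24\log_2d$.
\end{proposition}

\begin{proof}
The hypothesis also holds for the conjugates of $\alpha$. By applying Lemma \ref{lem-block} to $V_1$ and its stabilizer, we find a block $(S,U)$ of $V$ with $U\subseteq V_1$. Let $S_1\leq S$ be the preimage of $F$. Its core induces a nilpotent group on $V$, so $\ell(V)\leq1+\ell(S_1)$.

Each cycle length of $S_1$ has the form $sm$. Here $s=|\langle\alpha'\rangle:\langle\alpha'\rangle\cap S|$ for a conjugate $\alpha'$ of $\alpha$, and $m$ is the order of $\beta=(\alpha')^s$ modulo $S_1$. Let $\delta$ be the degree of the minimal polynomial of $\beta$ on $U$. By (L) we have $s\delta\leq d$, so Lemma \ref{lem-minpol}(a) gives $sm\leq d^2$. Hence $\nu(S_1)\leq2\log_2d$, and Theorem \ref{thm-cycles} applies.
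\end{proof}

\subsection{Large primes}

\begin{proposition}\label{prop-large}
Suppose that all prime divisors of $|G|$ exceed $d^2$. Let $W$ be a chief factor of characteristic $q$ with $\ell(W)\geq1$, on which the minimal polynomial $p(x)$ of $\alpha$ has degree at most $d$. Then there is a chief factor $W'$ with $\ell(W')\geq\ell(W)-1$ and the following property. If $\alpha$ has an eigenvalue of multiplicative order $n$ on $W'$, then $x^n-\lambda$ divides $p(x)$ for some $\lambda\in\overline{\F}_q$.
\end{proposition}

\begin{proof}
Let $(S,U)$ be a block of a constituent of $W$. Put $C=C_S(U)$, and let $S_1\leq S$ be the preimage of $F$. Then $\ell(C)=\ell(W)$. By Lemma \ref{lem-cover}(a), $C$ fails to cover a chief factor $W'=M/N$ with $\ell(W')\geq\ell(W)-1$.

We claim that $S_1$ dominates $\Gamma_v$ for some non-zero $v\in(W')^*$. If $S_1$ does not cover $W'$, this is Lemma \ref{lem-cover}(b). If it does, then the non-zero $S_1$-module $M/(C\cap M)N$ is an image of $(S_1\cap M)/(C\cap M)$, which is a normal subgroup of the nilpotent group $S_1/C$. So $[W',S_1]\neq W'$, and $S_1$ even fixes such a vector $v$.

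Let $e$ be an eigenvector of $\alpha$ in the scalar extension of $W'$, with eigenvalue of order $n$. The $\Gamma$-translates of $v$ span $(W')^*$, so one of them does not vanish on $e$. The length of its $\langle\alpha\rangle$-orbit is divisible by $n$. Hence $n$ divides a cycle length $sm$ of $S_1$, where we use the notation $\alpha',\beta,s,m,\delta$ of the previous proof. As before, $\delta\leq d$.

Every prime divisor of $|T|$ divides $|[F,F]|$. It therefore divides $|G|$, because $\Gamma/G$ is abelian, and so it exceeds $d^2$. On $U$, the element $\beta^m\in F$ has at most $d$ eigenvalues, so it is a scalar $\lambda_0$ by (P1). For $0<j<m$, the group $[T,\beta^j]$ is non-trivial, so its order exceeds $d^2$. By Lemma \ref{lem-minpol}(b) and (L), the polynomial $x^{sm}-\lambda_0$ divides $p(x)$. Now take any $\lambda$ with $\lambda^{sm/n}=\lambda_0$.
\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}

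Theorem \ref{thm-linear} is the case $S=1$ of Theorem \ref{thm-cycles}.

\subsection{The upper bound in Theorem \ref{thm-b}}

By Proposition \ref{prop-depth}, we need only show that $h=h(G)\leq\dep(f)$. Assume that $h\geq1$. Every prime divisor $q$ of $|G|$ exceeds $d^2$, and $f(x)$ is non-zero modulo $q$. For each such $q$, fix a reduction map as in Lemma \ref{lem-reduce}.

A normal subgroup of $G$ that centralizes all chief factors is nilpotent. So some chief factor $W_h$ has $\ell(W_h)\geq h-1$. Repeated use of Proposition \ref{prop-large} gives chief factors $W_i=(W_{i+1})'$ with $\ell(W_i)\geq i-1$, for $i=h-1,\dots,1$. Every eigenvalue of $\alpha$ on $W_i$ is the reduction of a root of $f(x)$. This root lies in $\Lambda$, because neither $0$ nor $1$ is an eigenvalue.

We construct $\theta_1,\dots,\theta_h$ as in Definition \ref{def-depth} with two further properties: $\theta_i$ reduces to an eigenvalue on $W_i$, and $\theta_i$ generates $\Theta_i=\langle\theta_1,\dots,\theta_i\rangle$ if it has finite order. For $\theta_1$, we lift any eigenvalue on $W_1$.

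Suppose that $\theta_i$ has been found and $i<h$. Let $n$ be the order of the corresponding eigenvalue. Then some $x^n-\lambda$ divides the minimal polynomial of $\alpha$ on $W_{i+1}$. In particular $n\leq d$. By Lemma \ref{lem-reduce}, $\theta_i$ has order $n$, so $\Theta_i$ is the group of $n$-th roots of unity. We now reduce in the characteristic of $W_{i+1}$, and we choose $\theta\in\Lambda$ with $\bar\theta^n=\lambda$. For each $\zeta\in\Theta_i$, the element $\zeta\theta\in\Sigma$ reduces to an eigenvalue on $W_{i+1}$. Since reduction is injective on $\Sigma$, we get $\zeta\theta\in\Lambda$. So $\theta\Theta_i\subseteq\Lambda$. We take $\theta_{i+1}$ in this coset, choosing a generator of $\langle\theta,\Theta_i\rangle$ if that group is finite. This proves Theorem \ref{thm-b}(a). \qed

\subsection{Optimality in Theorem \ref{thm-b}}

We use a variant of the familiar wreath product construction; compare \cite{GrossEx}.

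\begin{lemma}\label{lem-tower}
Let $q_1,\dots,q_h$ be primes with $q_i\neq q_{i+1}$, and let $t_i\in\overline{\F}_{q_i}^{\times}$. Let $n_i$ be the least common multiple of the orders of $t_1,\dots,t_i$, with $n_0=1$, and suppose that $t_i^{n_{i-1}}\neq1$ for all $i$. Then there is a group $G=V_h\rtimes(\cdots\rtimes(V_2\rtimes V_1))$ of Fitting height $h$ with a fixed-point-free automorphism $\alpha$ such that $\alpha^{n_h}=1$. Here $V_i$ is a vector space over $\F_{q_i}(t_i)$ on which $\alpha$ acts linearly, with $\alpha^{n_{i-1}}=t_i^{n_{i-1}}$.
\end{lemma}

\begin{proof}
Start with $G_0=1$. Given $G_{i-1}$ and $\alpha$, let $V_i$ be the group algebra of $G_{i-1}$ over $\F_{q_i}(t_i)$, with basis $(e_g)$ and the left regular action. Extend $\alpha$ to $G_i=V_i\rtimes G_{i-1}$ by $\alpha(e_g)=t_ie_{\alpha(g)}$. Then $\alpha^{n_{i-1}}$ acts on $V_i$ as the scalar $t_i^{n_{i-1}}\neq1$. So $\alpha$ is fixed-point-free on $G_i$, and $\alpha^{n_i}=1$. Since $V_i$ is faithful and $O_{q_i}(G_{i-1})=1$ by induction, we have $\uF{1}(G_i)=V_i$.
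\end{proof}

\begin{lemma}\label{lem-identity}
Let $\alpha$ be an automorphism of a finite group $G$. If $f(\alpha)$ annihilates every $\alpha$-invariant abelian section of every finite direct power of $G$, then $f(x)$ is an identity of $\alpha$.
\end{lemma}

\begin{proof}
Let $H\leq G^{|G|}$ be generated by the $\langle\alpha\rangle$-orbit of the tuple $\iota=(g)_{g\in G}$. By hypothesis, $\iota^{a_0}\alpha(\iota)^{a_1}\cdots\alpha^d(\iota)^{a_d}$ lies in $[H,H]$. So it equals a product of commutators of words in the $\alpha^j(\iota)$ with $j\geq0$. Read in each coordinate, this equation is the required law.
\end{proof}

Let $h=\dep(f)$, take $\theta_1,\dots,\theta_h$ as in Definition \ref{def-depth}, and let $q_1,\dots,q_h$ be the given primes. Let $t_i$ be the reduction of $\theta_i$ in characteristic $q_i$. For $i<h$ we have $|\Theta_i|\leq d$, so $n_i=|\Theta_i|$ by Lemma \ref{lem-reduce}. The roots of $x^{n_{i-1}}-t_i^{n_{i-1}}$ are the reductions of the elements of $\theta_i\Theta_{i-1}$. They are distinct roots of $f(x)$ modulo $q_i$, and none of them is $0$ or $1$. So Lemma \ref{lem-tower} applies, and $f(\alpha)$ annihilates every $V_i$.

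The $q_i$ are distinct. Hence the Sylow $q_i$-subgroup of an $\alpha$-invariant abelian section of $G^N$ is $\langle\alpha\rangle$-isomorphic to a section of $V_i^N$. By Lemma \ref{lem-identity}, $f(x)$ is an identity of $\alpha$. This proves Theorem \ref{thm-b}(b). \qed

\subsection{Proof of Theorem \ref{thm-a}}

Put $\kappa=\lfloor1+24\log_2d\rfloor$, $K=\lF{\kappa}(G)$ and $L=\lF{\kappa+1}(G)$. Write $f(x)=c\,f_0(x)$, where $f_0(x)=\sum e_jx^j$ is primitive. By Proposition \ref{prop-degree}, $K$ centralizes every chief factor that is annihilated by $f_0(\alpha)$. In case (a) this covers all chief factors. So $K$ is nilpotent, which proves (a).

For (b), we show that $L/Z(L)$ has exponent dividing $c$. The set $\mathcal P=\{g^c\mid g\in L\}$ is $\Gamma$-invariant and closed under taking powers. Since the identity is ordered, we have
\begin{equation}\label{eq-power}
y^{e_0}\cdot\alpha(y)^{e_1}\cdots\alpha^d(y)^{e_d}=1\qquad\text{for all }y\in\mathcal P.
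\end{equation}
We abbreviate $L_i=\uF{i}(L)$.

\begin{claim}\label{claim-central}
For every $i\geq0$, the elements of $\mathcal P\cap L_{i+1}$ are central in $L$ modulo $L_i$.
\end{claim}

\begin{proof}
Their images generate a nilpotent normal subgroup $Y$ of $\Gamma/L_i$. By \eqref{eq-power}, $f_0(\alpha)$ annihilates $Y/[Y,Y]$, so $K$ centralizes all chief factors in this section. Let $Y_r$ be the Sylow $r$-subgroup of $Y$. By coprime action, every $r'$-element of $K$ centralizes $Y_r/\Phi(Y_r)$, and hence $Y_r$. So $K/C_K(Y_r)$ is an $r$-group, and $L=\lF{1}(K)$ centralizes $Y_r$.
\end{proof}

\begin{claim}\label{claim-fitting}
We have $\mathcal P\subseteq L_1$.
\end{claim}

\begin{proof}
Suppose that $y\in\mathcal P$ lies in $L_{i+1}\setminus L_i$, with $i\geq1$. By Gasch\"utz's theorem, $y$ acts non-trivially on some chief factor $W$ between $L_{i-1}$ and $L_i$. After passing to a power, we may assume that it acts with prime order $p$. The group $L_i$ centralizes $W$. By Claim \ref{claim-central}, the $\Gamma$-conjugates of $y$ therefore generate an abelian normal subgroup of $\Gamma/C_\Gamma(W)$. Decompose a constituent $V=\bigoplus V_\chi$ of $W$ into weight spaces for this subgroup. The weights are conjugate under $\Gamma$, so all of them are non-trivial.

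Fix $\chi$, and choose a conjugate $z$ of $y$ for which $\chi(z)$ has order $p$. Put $z_j=\alpha^j(z)$ and $u_j=z_0^{e_0}\cdots z_{j-1}^{e_{j-1}}$, with $u_0=1$. Apply \eqref{eq-power} to $z$ and to $wzw^{-1}$, where $w$ represents an element of $W$. In additive notation, the two equations give
\[ \sum_{j=0}^du_j\,(1-z_j^{e_j})\,\alpha^jw=0. \]
This relation is linear in $w$, so it also holds on $V$. On $\alpha^jV_\chi$, the element $z_j$ acts as $\chi(z)$, and $u_j$ acts as some scalar $\varepsilon_j\neq0$. Hence $V_\chi$ is annihilated by
\[ \sum_{j=0}^d\varepsilon_j\bigl(1-\chi(z)^{e_j}\bigr)\alpha^j. \]
This polynomial is non-zero, because some $e_j$ is prime to $p$. As $\chi$ was arbitrary, Proposition \ref{prop-degree} gives $\ell(W)\leq\kappa$. So $K$ centralizes $W$, which contradicts $y\in K$.
\end{proof}

The two claims give $\mathcal P\subseteq Z(L)$. If $c>1$, then Lemma \ref{lem-exp} yields
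\[ h(L)\leq\max\{1,h(L/Z(L))\}\leq2\,\Omega(c), \]
and so $h(G)\leq\kappa+1+2\,\Omega(c)$. If $c=1$, we use (a). \qed

\section{Examples}\label{sec-ex}

\begin{example}
The polynomial $(x^4-5)(x^2-2)(x+1)$, considered in \cite{Moens}, has three irreducible factors and Higman-length $3$. Its only root of unity is $-1$, so its depth is $2$, attained by $(\theta_1,\theta_2)=(-1,\sqrt2)$. The polynomial $(x^2-2)(x^3-3)$ is not Higman-solvable, and its depth is $1$.
\end{example}

\begin{example}\label{ex-cyclo}
The polynomial $f(x)=(x^n-1)/(x-1)$ has depth $\Omega(n)$. The group constructed for Theorem \ref{thm-b}(b) satisfies $\alpha^n=1$. Writing $g=y^{-1}\alpha(y)$, we see that $f(x)$ is even an ordered identity of $\alpha$. If $n$ is a prime power, then $h(G)=\irr(f)$, so the bound in Conjecture \ref{conj}(b) is attained. If $n$ is a power of $2$, then $h(G)=\log_2(1+\deg f)$.
\end{example}

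\begin{example}\label{ex-content}
Apply Lemma \ref{lem-tower} with distinct odd primes $q_i$ and with $t_i$ of order $2^i$. Then $G$ has exponent $c=q_1\cdots q_h$. So the constant $c$ is an ordered identity of $\alpha$, and $h(G)=\Omega(c)$.
\end{example}

\begin{example}\label{ex-unordered}
For every $h$, there is a group of Fitting height $h$ with a fixed-point-free automorphism that has the constant $15$ as an identity. So Conjecture \ref{conj}(a) fails for identities that are not ordered.
\end{example}

\begin{proof}
Apply Lemma \ref{lem-tower} with $q_i$ alternately $3$ and $5$, and with $t_i$ of order $2^i$. Then $\alpha^{2^{i-1}}=-1$ on $V_i$. An $\alpha$-invariant abelian section of $G^N$ has odd order, and $\alpha$ acts on it without non-trivial fixed points and with $\alpha^{2^h}=1$. The section is therefore the direct sum of the kernels of $\alpha^{2^{i-1}}+1$, for $1\leq i\leq h$. The $i$-th kernel has no composition factor in common with $V_j^N$ for $j\neq i$, so it is isomorphic to a section of $V_i^N$. Hence the section has exponent dividing $15$, and Lemma \ref{lem-identity} applies.
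\end{proof}

\end{document}
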